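\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Vv{\mathcal{V}}
\newcommand\Vgr{\mathcal{V}^{\mathrm{gr}}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\ph{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Skew Laurent series rings]{Regularity and the exchange property for skew Laurent series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

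\begin{abstract}
We show that a skew Laurent series ring $A((x;\ph))$ is von Neumann regular if and only if $A$ is semisimple Artinian. This settles the regularity problem for an arbitrary automorphism $\ph$; Sonin had treated automorphisms of finite order. We deduce it from a version of Kaplansky's theorem on regular Banach algebras which needs no central scalars. We also show that $A((x;\ph))$ is an exchange ring whenever $A$ is regular, and that its monoid of finitely generated projective modules is then the monoid of coinvariants of that of $A$. The last two results hold in a suitable form for every complete filtered ring whose associated graded ring is graded regular.
\end{abstract}

\maketitle

\section{Introduction}

Skew Laurent series rings are among the oldest sources of noncommutative division rings: if $A$ is a division ring and $\ph$ is an automorphism of $A$, then $A((x;\ph))$ is again a division ring. The construction also preserves semisimplicity. It is natural to ask what becomes of von Neumann regular rings, which are the usual generalisation of semisimple rings in the absence of chain conditions.

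Completeness and regularity tend to conflict. Kaplansky proved that a regular Banach algebra is finite dimensional \cite{Kap}. Sonin proved that if $A((x;\ph))$ is regular, then $A$ is semisimple, first for $\ph=\mathrm{id}$ \cite{Son1} and then for $\ph$ of finite order \cite{Son2}; see \cite{Tug} for an account of this subject. The basic obstruction in such results is a sum $\sum_n e_nx^n$, where the $e_n$ are orthogonal idempotents. When $x$ is central this sum is not a regular element. For general $\ph$ it can be regular (Example~\ref{eg:test}). As far as we know, it has remained open whether some automorphism of infinite order produces a regular ring $A((x;\ph))$ that is not semisimple.

A weaker property than regularity is the exchange property \cite{Nic}, which still gives good control of projective modules \cite{AGOP}. Here too the known results require a form of commutativity. Zhou and Ziembowski showed that for a $2$-primal ring $A$, the ring $A((x))$ is clean if and only if $A$ is semiregular with nil Jacobson radical. They also showed that for such $A$, the ring $A((x))$ is semiregular only when it is semiperfect \cite{ZZ}. A regular ring is $2$-primal only if all its idempotents are central, so these results say nothing about most regular rings.

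In this paper we remove the restrictions on $\ph$ and on $A$. Our main result, Theorem~\ref{thm:main}, says that $A((x;\ph))$ is regular if and only if $A$ is semisimple, and is semiregular if and only if it is semiperfect. It also says that if $A$ is regular, then $A((x;\ph))$ is an exchange ring, and it computes the monoid $\Vv(A((x;\ph)))$ of finitely generated projective modules. We obtain corresponding statements for rings of pseudo-differential operators and for Malcev--Neumann rings.

We work throughout with complete filtered rings. Theorem~\ref{thm:kaplansky} shows that such a ring is regular only if it is semisimple, provided that it has a unit $x$ of positive order. The device of summing a null sequence of orthogonal elements goes back to Kaplansky and Sonin. What we add is a dichotomy modelled on the one between recurrent and wandering sets in ergodic theory. Either every nonzero idempotent $e$ satisfies $ex^ke\neq0$ for arbitrarily large $k$, or some idempotent wanders under conjugation by a power of $x$. Each case produces a non-regular element, in a different way.

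Our positive results come from an analogue of the Smith normal form over a discrete valuation ring (Proposition~\ref{prp:smith}). The elimination process need not terminate, but finitely many steps suffice for the exchange property, and it does terminate for isomorphisms and idempotents. Power series have been used before to build regular and exchange rings with a prescribed monoid of projectives, for graph monoids by Ara and Brustenga \cite{AB} and for one wild monoid by Ara and Goodearl \cite{AG}. In Section~\ref{sec:examples} we apply our results to this realisation problem for the type monoids of homeomorphisms, over arbitrary fields.

Two questions are not settled here. We do not describe all rings $A$ for which $A((x;\ph))$ is an exchange ring. Nor do we solve the general realisation problem; Remark~\ref{rmk:iterate} shows that our construction cannot simply be iterated.

\section{Preliminaries}\label{sec:prelims}

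Rings are associative and unital, and modules are right modules. \emph{Semisimple} means semisimple Artinian. We call $g$ an \emph{inner inverse} of $f$ if $fgf=f$. A ring is \emph{regular} if each of its elements has an inner inverse. We use two facts from \cite[Corollary~2.16 and Lemma~1.6]{Goo}.
\begin{itemize}
\item[(R1)] A regular ring is semisimple if and only if it contains no infinite sequence of nonzero pairwise orthogonal idempotents.
\item[(R2)] Let $\varepsilon_1,\dots,\varepsilon_m$ be orthogonal idempotents with sum $1$ in a ring $R$. If every element of each $\varepsilon_iR\varepsilon_j$ has an inner inverse in $\varepsilon_jR\varepsilon_i$, then $R$ is regular.
\end{itemize}

A ring $R$ is an \emph{exchange ring} if for every $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$ \cite{Nic}. Suppose that idempotents lift modulo the Jacobson radical $J(R)$. Then $R$ is \emph{semiregular} if $R/J(R)$ is regular, and \emph{semiperfect} if $R/J(R)$ is semisimple.

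We write $\Vv(R)$ for the monoid of isomorphism classes of finitely generated projective $R$-modules under direct sum. Given an automorphism $T$ of a commutative monoid $M$, we write $M_T$ for the monoid of \emph{coinvariants}: the quotient of $M$ by the smallest congruence under which $Ta\sim a$ for all $a\in M$.

\begin{dfn}
A \emph{complete filtered ring} is a ring $\Lambda$ with additive subgroups $\Lambda_n$, $n\in\ZZ$, such that
\begin{itemize}
\item[(F1)] $\Lambda_{n+1}\subset\Lambda_n$ and $\Lambda_m\Lambda_n\subset\Lambda_{m+n}$ for all $m,n$;
\item[(F2)] $1\in\Lambda_0$ and $\Lambda=\bigcup_n\Lambda_n$; and
\item[(F3)] the natural map $\Lambda\to\varprojlim\Lambda/\Lambda_n$ is bijective.
\end{itemize}
Its \emph{associated graded ring} is $\gr\Lambda:=\bigoplus_n\Lambda_n/\Lambda_{n+1}$.
\end{dfn}

We give $\Lambda$ the topology in which the $\Lambda_n$ form a neighbourhood base at $0$. Multiplication is continuous, and a series converges whenever its terms tend to $0$. In particular, if $b\in\Lambda_1$, then $1-b$ has the inverse $\sum_{n\ge0}b^n\in\Lambda_0$. Hence $\Lambda_1$ contains no nonzero idempotent.

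\begin{dfn}
A $\ZZ$-graded ring $G=\bigoplus_nG_n$ is \emph{graded regular} if, for every $n$, each element of $G_n$ has an inner inverse in $G_{-n}$.
\end{dfn}

We write $\Vgr(G)$ for the monoid of finitely generated graded projective $G$-modules up to degree-preserving isomorphism. We write $T$ for the automorphism of $\Vgr(G)$ which raises all degrees by one.

\begin{notation}\label{ntn:laurent}
Let $\ph$ be an automorphism of a ring $A$. The \emph{skew Laurent series ring} $A((x;\ph))$ consists of the series $\sum_{i\ge m}a_ix^i$ with $m\in\ZZ$ and $a_i\in A$, multiplied according to the rule $xa=\ph(a)x$. It is a complete filtered ring in which $\Lambda_n$ is the set of series with $a_i=0$ for $i<n$. Its associated graded ring is the skew Laurent polynomial ring $A[x^{\pm1};\ph]$. If $A$ is regular, then this ring is graded regular, because $aba=a$ implies that $x^{-n}b$ is an inner inverse of $ax^n$.
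\end{notation}

\section{Diagonal forms over complete filtered rings}\label{sec:diagonal}

In this section $\Lambda$ is a complete filtered ring and $G=\gr\Lambda$. We show that if $G$ is graded regular, then every matrix over $\Lambda$ can be diagonalised up to an arbitrarily small remainder. We then use this to establish the exchange property and to compute $\Vv(\Lambda)$.

\subsection{Filtered projectives}

Fix $d\in\ZZ^m$ and $d'\in\ZZ^{m'}$. An $m'\times m$ matrix $f$ over $\Lambda$ \emph{has order at least $n$} with respect to $(d',d)$ if $f_{ij}\in\Lambda_{n+d_j-d'_i}$ for all $i,j$.

A \emph{filtered projective} is a pair $P=(d,p)$, where $p$ is an idempotent matrix of order at least $0$ with respect to $(d,d)$. Its underlying module is $p\Lambda^m$. For $P=(d,p)$ and $Q=(d',q)$, let $\Hom(P,Q)$ be the set of matrices $f$ with $f=qfp$, and let $\Hom_n(P,Q)$ consist of those of order at least $n$. Then $\Hom(P,Q)$ is the group of homomorphisms between the underlying modules. It is the union of the $\Hom_n(P,Q)$, and orders add under composition. In particular, $\End(P)$ is a complete filtered ring with identity $1_P=p$.

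Let $G^d$ be the graded free $G$-module with a basis in degrees $d_1,\dots,d_m$. Reducing the entries of $p$ gives a degree-preserving idempotent $\bar p$ on $G^d$, and we put $\bar P:=\bar pG^d$. In the same way, reduction maps $\Hom_n(P,Q)$ onto the group of homomorphisms $\bar P\to\bar Q$ which raise degrees by $n$. The kernel of this map is $\Hom_{n+1}(P,Q)$.

We need the following form of the standard lemma on lifting idempotents.

\begin{lemma}\label{lem:lift}
Let $R$ be a complete filtered ring, and let $u\in R_0$ satisfy $u^2-u\in R_1$. Then there exist an idempotent $e\in R_0$ and an element $w\in R_0$ such that $e-u\in R_1$, $wu=e$ and $ew=w$.
\end{lemma}
\begin{proof}
The element $v:=3u^2-2u^3$ satisfies
\[
v-u=(u^2-u)(1-2u)\quad\text{and}\quad v^2-v=(u^2-u)^2(4u^2-4u-3).
\]
So the iterates of $u\mapsto 3u^2-2u^3$ converge to an idempotent $e$ which commutes with $u$ and satisfies $e-u\in R_1$. The element $t:=1+e(u-e)$ has an inverse in $R_0$, commutes with $e$ and $u$, and satisfies $et=eu$. Take $w:=et^{-1}$.
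\end{proof}

\begin{lemma}\label{lem:pivot}
Let $\Lambda$ be a complete filtered ring such that $\gr\Lambda$ is graded regular. Let $P$ and $Q$ be filtered projectives, and let $f\in\Hom_n(P,Q)$. Then there exists $r\in\Hom_{-n}(Q,P)$ such that
\[
rfr=r\quad\text{and}\quad f-frf\in\Hom_{n+1}(P,Q).
\]
\end{lemma}
\begin{proof}
By (R2), the degree-preserving endomorphisms of any finitely generated graded free $G$-module form a regular ring. Extended by zero, the reduction $\bar f$ is such an endomorphism of $G^{d+n}\oplus G^{d'}$, where $d+n:=(d_j+n)_j$. We choose an inner inverse of $\bar f$, compress it by $\bar p$ and $\bar q$, and lift it. This gives $s\in\Hom_{-n}(Q,P)$ with $fsf-f\in\Hom_{n+1}(P,Q)$.

Now $u:=sf$ belongs to $\End_0(P)$, and $u^2-u=s(fsf-f)\in\End_1(P)$. Take $e$ and $w$ as in Lemma~\ref{lem:lift}, and put $r:=ws$. Then $rf=wu=e$, so $rfr=ews=r$. Finally,
\[
f-frf=(f-fsf)+f(u-e)\in\Hom_{n+1}(P,Q).\qedhere
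\]
\end{proof}

\begin{prop}\label{prp:smith}
Let $\Lambda$ be a complete filtered ring such that $\gr\Lambda$ is graded regular. Let $P$ and $Q$ be filtered projectives, let $f\in\Hom_n(P,Q)$, and let $N\ge n$. Then there exist $r_j\in\Hom_{-j}(Q,P)$, for $n\le j<N$, such that
\begin{enumerate}
\item\label{it:orth} $r_ifr_j=\delta_{i,j}r_j$ for all $i,j$;
\item\label{it:orders} $r_jf\in\End_0(P)$, $fr_j\in\End_0(Q)$ and $fr_jf\in\Hom_j(P,Q)$; and
\item\label{it:remainder} the sum $r:=\sum_jr_j$ satisfies $f-frf\in\Hom_N(P,Q)$.
\end{enumerate}
Moreover, if $f$ has an inner inverse in $\Hom(Q,P)$, then $f=frf$ whenever $N$ is sufficiently large.
\end{prop}
\begin{proof}
We argue by induction on $N$. For $N=n$ the empty family will do. Suppose that the $r_j$ have been found for $j<N$. By~\eqref{it:orth} we have $rfr=r$. So by~\eqref{it:orders}, the matrices $p':=1_P-rf$ and $q':=1_Q-fr$ are idempotents of order at least $0$. The remainder
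\begin{equation}\label{eq:remainder}
f':=f-frf=fp'=q'f
\end{equation}
belongs to $\Hom_N((d,p'),(d',q'))$. Lemma~\ref{lem:pivot} yields $r_N=p'r_Nq'$ of order at least $-N$ such that $r_Nf'r_N=r_N$ and $f'-f'r_Nf'$ has order at least $N+1$.

By~\eqref{eq:remainder},
\[
r_Nf=r_Nf',\qquad fr_N=f'r_N\qquad\text{and}\qquad fr_Nf=f'r_Nf'.
\]
These identities give \eqref{it:orders} for $j=N$, give \eqref{it:remainder} with $N+1$ in place of $N$, and give $r_Nfr_N=r_N$. For $j<N$, condition~\eqref{it:orth} implies that $r_jfp'=0$ and $q'fr_j=0$. Hence $r_jfr_N=0=r_Nfr_j$. This completes the induction.

For the final statement, suppose that $fgf=f$ with $g\in\Hom_{-M}(Q,P)$, and take $N>M$. Then
\[
f'gf'=q'fgfp'=q'fp'=f',
\]
so $(1_Q-f'g)f'=0$. Since $f'g\in\End_1(Q)$, the element $1_Q-f'g$ is invertible in $\End(Q)$. Thus $f'=0$.
\end{proof}

\subsection{The exchange property and projective modules}

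\begin{theorem}\label{thm:exchange}
Let $\Lambda$ be a complete filtered ring such that $G:=\gr\Lambda$ is graded regular. Then
\begin{enumerate}
\item\label{it:exchange} $\Lambda$ is an exchange ring; and
\item\label{it:monoid} there is an isomorphism $\Vgr(G)_T\cong\Vv(\Lambda)$ which takes the class of $\bar P$ to the class of the underlying module of $P$, for every filtered projective $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
(\ref{it:exchange}) Fix $a\in\Lambda$. Proposition~\ref{prp:smith} yields $r\in\Lambda$ such that $rar=r$ and $b:=a-ara\in\Lambda_1$. Then $e:=ar$ is an idempotent in $a\Lambda$, and $b=(1-e)a$. Hence
\[
(1-e)(1-a)=(1-e)(1-b).
\]
Since $1-b$ is a unit, we may define
\[
h:=(1-a)(1-b)^{-1}(1-e)\in(1-a)\Lambda.
\]
We have $(1-e)h=1-e$ and $h(1-e)=h$, so
\[
h^2=h(1-e)h=h(1-e)=h.
\]
Also $(1-e)(1-h)=0$, so $1-h=e(1-h)\in a\Lambda$. Thus $1-h$ is the required idempotent.

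(\ref{it:monoid}) By Lemma~\ref{lem:lift}, every finitely generated graded projective $G$-module is isomorphic to some $\bar P$. Suppose that $\bar P\cong\bar Q$. Lift an isomorphism and its inverse to $f\in\Hom_0(P,Q)$ and $g\in\Hom_0(Q,P)$. Then $gf\in1_P+\End_1(P)$ and $fg\in1_Q+\End_1(Q)$ are invertible, so the underlying modules of $P$ and $Q$ are isomorphic. We therefore obtain a homomorphism $\Vgr(G)\to\Vv(\Lambda)$. Replacing $(d,p)$ by $(d+1,p)$ applies $T$ to the class of $\bar P$ and does not change the underlying module. So this homomorphism descends to a homomorphism
\[
\theta:\Vgr(G)_T\to\Vv(\Lambda).
\]

To see that $\theta$ is surjective, let $f$ be any idempotent matrix over $\Lambda$. Regard it as an endomorphism of the filtered projective $(0,1)$, where $1$ is the identity matrix. It is its own inner inverse, so $f=frf$ with $r=\sum_jr_j$ as in Proposition~\ref{prp:smith}. Thus $f$ has the same image as $fr$. Since $fr$ is an idempotent of order at least $0$, this image is the underlying module of the filtered projective $(0,fr)$.

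To see that $\theta$ is injective, let $P=(d,p)$ and $Q=(d',q)$, and let $f\in\Hom(P,Q)$ be an isomorphism of the underlying modules. Again $f=frf$ for large $N$. Hence
\[
1_P=\sum_jr_jf\qquad\text{and}\qquad1_Q=\sum_jfr_j,
\]
and both are sums of orthogonal idempotents of order at least $0$. Put $P_j:=(d,r_jf)$ and $Q_j:=(d',fr_j)$. The maps $fr_jf\in\Hom_j(P_j,Q_j)$ and $r_j\in\Hom_{-j}(Q_j,P_j)$ are mutually inverse. Their reductions show that $[\bar Q_j]=T^j[\bar P_j]$. Therefore
\[
[\bar Q]=\sum_jT^j[\bar P_j]\sim\sum_j[\bar P_j]=[\bar P],
\]
as required.
\end{proof}

When the degree-zero part of $G$ is semisimple, we can say more.

\begin{prop}\label{prp:semisimple}
Let $\Lambda$ be a complete filtered ring such that $G:=\gr\Lambda$ is graded regular and $G_0$ is semisimple. Then $\Lambda$ is semisimple.
\end{prop}
\begin{proof}
Let $U$ be a right ideal of $\Lambda$. Among the idempotents $e\in U\cap\Lambda_0$, choose one for which the $G_0$-module $\bar eG_0$ has the greatest length. We claim that $U=e\Lambda$.

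If not, there is a nonzero $y\in U$ with $y=(1-e)y$. Say $y\in\Lambda_k\setminus\Lambda_{k+1}$. Apply Lemma~\ref{lem:pivot} with $P=(0,1)$ and $Q=(0,1-e)$ to obtain $r\in\Lambda_{-k}(1-e)$ such that $ryr=r$ and $y-yry\in\Lambda_{k+1}$. Then $h:=yr$ is an idempotent in $U\cap\Lambda_0$ which is orthogonal to $e$. It is nonzero because $hy\notin\Lambda_{k+1}$, and so $\bar h\neq0$. The idempotent $e+h$ now contradicts the choice of $e$.

So every right ideal of $\Lambda$ is a direct summand, and $\Lambda$ is semisimple.
\end{proof}

\section{Complete filtered rings which are regular}\label{sec:regular}

In this section we prove our analogue of Kaplansky's theorem. We make no assumption on the associated graded ring.

\begin{theorem}\label{thm:kaplansky}
Let $\Lambda$ be a complete filtered ring, and suppose that $\Lambda_1$ contains a unit $x$ of $\Lambda$. If $\Lambda$ is regular, then $\Lambda$ is semisimple.
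\end{theorem}

Some hypothesis of this kind is needed, because every ring is complete for the filtration in which $\Lambda_0=\Lambda$ and $\Lambda_1=0$. To prove the theorem, we first give a criterion for a series to have no inner inverse. It is important that the criterion requires orthogonality only for $m<n$, and that it puts no bound on the orders of the idempotents.

\begin{lemma}\label{lem:null}
Let $\Lambda$ be a complete filtered ring, and let $(b_n)_{n\ge1}$ be a sequence of nonzero elements which converges to $0$. Suppose that there are idempotents $e_n,f_n\in\Lambda$ such that
\begin{enumerate}
\item $b_n=e_nb_nf_n$ for all $n$; and
\item $e_mb_n=0=b_nf_m$ whenever $m<n$.
\end{enumerate}
Then $y:=\sum_nb_n$ has no inner inverse.
\end{lemma}
\begin{proof}
The hypotheses give $e_j\sum_{n\ge j}b_n=b_j$ for each $j$. By induction,
\[
(1-e_j)\cdots(1-e_1)y=\sum_{n>j}b_n.
\]
So $u_n:=e_n(1-e_{n-1})\cdots(1-e_1)$ satisfies $u_ny=b_n$. Symmetrically, $v_n:=(1-f_1)\cdots(1-f_{n-1})f_n$ satisfies $yv_n=b_n$. The hypotheses also give $b_nv_n=b_n$, and hence $u_nyv_n=b_n$.

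Suppose that $yzy=y$. Then
\[
b_n=u_nyv_n=u_nyzyv_n=b_nzb_n\quad\text{for all $n$.}
\]
For large $n$ we have $b_nz\in\Lambda_1$, so $1-b_nz$ is a unit. Since $(1-b_nz)b_n=0$, this forces $b_n=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kaplansky}]
Suppose that $\Lambda$ is regular.

\smallskip\noindent\textbf{Claim.} If $e\in\Lambda$ is a nonzero idempotent, then $ex^ke\neq0$ for arbitrarily large $k$.

To prove the claim, suppose instead that $ex^ke=0$ for all $k\ge N$, where $N\ge1$. Put $w:=x^N$, so that $ew^je=0$ for all $j\ge1$. For $n\ge1$, define
\[
b_n:=w^new^n,\qquad e_n:=w^new^{-n}\qquad\text{and}\qquad f_n:=w^{-n}ew^n.
\]
The $e_n$ and $f_n$ are idempotents, and $b_n=e_nb_nf_n$. Each $b_n$ is nonzero because $w$ is a unit. If $e\in\Lambda_c$, then $b_n\in\Lambda_{2nN+c}$, so $b_n\to0$. For $m<n$ we have
\[
e_mb_n=w^m(ew^{n-m}e)w^n=0\quad\text{and}\quad b_nf_m=w^n(ew^{n-m}e)w^m=0.
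\]
By Lemma~\ref{lem:null}, the element $\sum_nb_n$ has no inner inverse. This contradicts regularity, and proves the claim.

\smallskip
Now suppose that $\Lambda$ is not semisimple. By (R1) it contains a sequence $(e_n)_{n\ge1}$ of nonzero pairwise orthogonal idempotents. For fixed $n$, we have $e_nx^ke_n\to0$ as $k\to\infty$. So the claim provides $k_n$ such that $b_n:=e_nx^{k_n}e_n$ is a nonzero element of $\Lambda_n$. Lemma~\ref{lem:null} applies with $f_n=e_n$, and again contradicts regularity.
\end{proof}

\begin{cor}\label{cor:semiregular}
Let $\Lambda$ be a complete filtered ring, and suppose that $\Lambda_1$ contains a unit of $\Lambda$. If $\Lambda/J(\Lambda)$ is regular, then it is semisimple. In particular, $\Lambda$ is semiregular if and only if it is semiperfect.
\end{cor}
\begin{proof}
The open set $1+\Lambda_1$ consists of units, so the closure of a proper right ideal is proper. Hence maximal right ideals are closed, and so is their intersection $J(\Lambda)$. The images of the $\Lambda_n$ therefore make $\Lambda/J(\Lambda)$ a complete filtered ring, and Theorem~\ref{thm:kaplansky} applies to it.
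\end{proof}

\section{Skew Laurent series rings}\label{sec:laurent}

We now combine the results of the two preceding sections to prove our main theorem. An automorphism $\ph$ of $A$ induces an automorphism $\ph_*$ of $\Vv(A)$, obtained by applying $\ph$ to the entries of idempotent matrices.

\begin{theorem}\label{thm:main}
Let $A$ be a ring, let $\ph$ be any automorphism of $A$, and let $\Lambda:=A((x;\ph))$.
\begin{enumerate}
\item\label{it:main-regular} The following are equivalent: $\Lambda$ is regular; $\Lambda$ is semisimple; $A$ is semisimple.
\item\label{it:main-semiregular} The ring $\Lambda$ is semiregular if and only if it is semiperfect.
\item\label{it:main-exchange} If $A$ is regular, then $\Lambda$ is an exchange ring, and the inclusion $A\subset\Lambda$ induces an isomorphism $\Vv(A)_{\ph_*}\cong\Vv(\Lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(\ref{it:main-regular}) If $\Lambda$ is regular, then it is semisimple by Theorem~\ref{thm:kaplansky}.

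Suppose that $\Lambda$ is semisimple. Each $a\in A$ has an inner inverse $z\in\Lambda$, and the constant term of $z$ is an inner inverse of $a$ in $A$. So $A$ is regular. As a subring of $\Lambda$, it contains no infinite sequence of nonzero orthogonal idempotents. Hence $A$ is semisimple by (R1).

If $A$ is semisimple, then Notation~\ref{ntn:laurent} and Proposition~\ref{prp:semisimple} show that $\Lambda$ is semisimple, and in particular regular.

(\ref{it:main-semiregular}) This is a special case of Corollary~\ref{cor:semiregular}.

(\ref{it:main-exchange}) The ring $G:=A[x^{\pm1};\ph]$ is graded regular, so Theorem~\ref{thm:exchange} applies. Since $G$ is strongly graded, Dade's theorem \cite{Dad} says that $-\otimes_AG$ is an equivalence from $A$-modules to graded $G$-modules. So $[eA^m]\mapsto[eG^m]$ is an isomorphism $\Vv(A)\cong\Vgr(G)$. Left multiplication by $x$ is an isomorphism $eG^m\to\ph(e)G^m$ which raises degrees by one. Hence $T$ corresponds to $\ph_*$, and the result follows from Theorem~\ref{thm:exchange}(\ref{it:monoid}).
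\end{proof}

\begin{cor}\label{cor:sr1}
Let $A$ be a unit-regular ring. Then $A((x))$ is an exchange ring of stable rank one, and $\Vv(A((x)))\cong\Vv(A)$.
\end{cor}
\begin{proof}
The monoid $\Vv(A)$ is cancellative \cite[Chapter~4]{Goo}, and an exchange ring whose monoid $\Vv$ is cancellative has stable rank one \cite{Yu}. So the result follows from Theorem~\ref{thm:main}(\ref{it:main-exchange}).
\end{proof}

We next treat two related families. Given a derivation $\delta$ of $A$, the ring $A((t^{-1};\delta))$ of \emph{pseudo-differential operators} consists of the series $\sum_{i\le m}a_it^i$, with multiplication determined by $ta=at+\delta(a)$; see \cite{Tug}.

\begin{cor}\label{cor:pdo}
Let $A$ be a ring, let $\delta$ be a derivation of $A$, and let $\Lambda:=A((t^{-1};\delta))$. Then $\Lambda$ is regular if and only if it is semisimple. If $A$ is regular, then $\Lambda$ is an exchange ring and $\Vv(\Lambda)\cong\Vv(A)$.
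\end{cor}
\begin{proof}
Filtered by powers of $t^{-1}$, the ring $\Lambda$ is complete, and $t^{-1}$ is a unit lying in $\Lambda_1$. So the first statement follows from Theorem~\ref{thm:kaplansky}. The associated graded ring is $A[x^{\pm1}]$ with $x$ central, so the second follows from Theorem~\ref{thm:exchange} as in the proof of Theorem~\ref{thm:main}(\ref{it:main-exchange}).
\end{proof}

Let $H$ be a totally ordered group acting on $A$ by automorphisms. The \emph{Malcev--Neumann ring} $A((H))$ consists of the series $\sum_ha_hh$ with well-ordered support.

\begin{cor}\label{cor:MN}
Let $H$ be a nontrivial totally ordered group acting on a ring $A$. If $A((H))$ is regular, then $A$ is semisimple.
\end{cor}
\begin{proof}
Fix $h>1$ in $H$, and let $\ph$ be the corresponding automorphism of $A$. The series supported in $\langle h\rangle$ form a subring $\Lambda\cong A((x;\ph))$. Discarding the terms outside $\langle h\rangle$ defines a $\Lambda$-bimodule map $E:A((H))\to\Lambda$ which fixes $\Lambda$. If $y\in\Lambda$ and $yzy=y$, then $yE(z)y=y$. So $\Lambda$ is regular, and Theorem~\ref{thm:main}(\ref{it:main-regular}) applies.
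\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Type monoids of homeomorphisms}

Let $X$ be a compact totally disconnected Hausdorff space, and let $\sigma$ be a homeomorphism of $X$. The \emph{type monoid} $M(X,\sigma)$ is the quotient of $C(X,\NN)$ by the smallest congruence under which $f\sim f\circ\sigma$ for all $f$. Two clopen sets have the same class precisely when they are equidecomposable by powers of $\sigma$.

\begin{prop}\label{prp:type}
Let $X$ and $\sigma$ be as above, and let $K$ be any field. Let $A$ be the algebra of locally constant functions from $X$ to $K$, and let $\ph(a):=a\circ\sigma^{-1}$. Then $\Lambda:=A((x;\ph))$ is an exchange $K$-algebra with $\Vv(\Lambda)\cong M(X,\sigma)$. It is regular if and only if $X$ is finite.
\end{prop}
\begin{proof}
The algebra $A$ is regular, and it is semisimple exactly when $X$ is finite. Taking pointwise ranks identifies $\Vv(A)$ with $C(X,\NN)$, and identifies $\ph_*$ with composition by $\sigma^{-1}$. So the result follows from Theorem~\ref{thm:main}.
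\end{proof}

\begin{example}\label{eg:lamplighter}
Let $\sigma$ be the shift on $X=\{0,1\}^{\ZZ}$, so that $M(X,\sigma)$ is the lamplighter monoid discussed in \cite{Ara2}. For $i,j\in\{0,1\}$, write $[ij]$ for the class of the set $\{\xi:\xi_0=i,\ \xi_1=j\}$. The sets $\{\xi:\xi_0=1\}$ and $\{\xi:\xi_1=1\}$ are translates of each other, so
\[
[10]+[11]=[01]+[11].
\]
Let $\xi=\cdots000111\cdots$. The formula $f\mapsto\sum_{n\in\ZZ}f(\sigma^n\xi)$ defines a homomorphism from $M(X,\sigma)$ to $\NN\cup\{\infty\}$. It sends $[01]$ to $1$ and $[10]$ to $0$. Thus $M(X,\sigma)$ is not cancellative. In particular, Corollary~\ref{cor:sr1} does not extend to arbitrary automorphisms, even for commutative $A$.

Integration against the uniform Bernoulli measure is a faithful state on $M(X,\sigma)$. A non-cancellative monoid with a faithful state is not isomorphic to $\Vv(R)$ for any regular algebra $R$ over an uncountable field; see \cite[Section~4]{Ara1}. So when $K$ is uncountable, no regular $K$-algebra can replace the exchange algebra of Proposition~\ref{prp:type}.
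\end{example}

\subsection{Other examples}

Our first example shows why the argument for central $x$ does not carry over to general automorphisms.

\begin{example}\label{eg:test}
In Proposition~\ref{prp:type}, let $X=\ZZ\cup\{\infty\}$ be the one-point compactification, and let $\sigma(n)=n+1$. Write $e_n$ for the indicator function of $\{n\}$. The $e_n$ are orthogonal idempotents, and $e_nx^n=x^ne_0$. So
\[
\sum_{n\ge0}e_nx^n=(1-x)^{-1}e_0
\]
is the product of a unit and an idempotent, and hence has an inner inverse. Here $e_0x^ke_0=0$ for all $k\ge1$, and the proof of Theorem~\ref{thm:kaplansky} produces instead the non-regular element $\sum_{n\ge1}x^ne_0x^n$.
\end{example}

\begin{example}\label{eg:graded}
Let $G$ be any graded regular ring. The series $\sum_{i\ge m}g_i$ with $g_i\in G_i$ form a complete filtered ring $\widehat G$ with $\gr\widehat G=G$. By Theorem~\ref{thm:exchange}, $G$ is a dense subring of the exchange ring $\widehat G$, and $\Vv(\widehat G)\cong\Vgr(G)_T$. This applies to every unital Leavitt path algebra over a field, since these are graded regular \cite{Haz}.
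\end{example}

\begin{example}\label{eg:padic}
Let $p$ be a prime, and let $R$ be a $p$-adically complete ring without $p$-torsion such that $R/pR$ is regular. Filter $\Lambda:=R[1/p]$ by $\Lambda_n:=p^nR$. Then $\gr\Lambda\cong(R/pR)[x^{\pm1}]$. So $R[1/p]$ is an exchange ring, and $\Vv(R[1/p])\cong\Vv(R/pR)$.
\end{example}

\begin{rmk}\label{rmk:iterate}
In Theorem~\ref{thm:main}(\ref{it:main-exchange}) one cannot assume merely that $A$ is an exchange ring. Let $B$ be a commutative regular ring which is not semisimple, and let $A:=B((y))$. By Theorem~\ref{thm:main}, $A$ is an exchange ring which is not regular. It is also commutative and reduced, so it is not a semiregular ring with nil Jacobson radical. By the theorem of Zhou and Ziembowski quoted in the introduction, $A((x))$ is not clean. A commutative exchange ring is clean \cite{Nic}, so $A((x))$ is not an exchange ring. Thus iterated Laurent series do not extend Proposition~\ref{prp:type} to actions of $\ZZ^2$.
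\end{rmk}

\end{document}
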